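# Information Density Bounds with an Unknown Prior: The Price of Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much data can be saved by bounding the information density of each record instead of guaranteeing differential privacy (DP). We consider mechanisms on $n$ i.i.d. records such that, whatever the distribution, each record has pointwise maximal leakage (PML) at most $\varepsilon_u$ and pointwise maximal cost (PMC) at most $\varepsilon_l$. For fixed $0<\varepsilon_u\le\min\{\varepsilon_l,1\}$, we show that the number of records DP needs to solve every task solved by such a mechanism is
$$\Theta\Big(\min\{\varepsilon_l,1\}\,\varepsilon_u\,\frac{n^2}{\log n}\Big),$$
with universal constants. The upper bound reproduces the output distribution of any such mechanism under pure DP, with no dependence on the alphabets. The lower bound is given by an explicit task and also holds for approximate DP. Thus, with an unknown prior, bounding PML and guaranteeing pure DP make the same tasks feasible, but their sample complexities can be almost quadratically apart.

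**Index Terms:** Privacy, information density, pointwise maximal leakage, pointwise maximal cost, differential privacy, sample complexity.

## I. Introduction

A privacy definition is judged by the adversaries it stops and by the amount of data it costs. *Differential privacy* (DP) [2] protects a record from an adversary who knows every other record. A long-standing objection is that such an adversary is unrealistic, and that accuracy is wasted on defending against it.

Context-aware definitions instead compare an adversary's beliefs about a record $X_i$ before and after an outcome $y$ is released. The comparison is made through the *information density*
$$i(x;y)=\log\frac{P_{Y\mid X_i=x}(y)}{P_Y(y)}.$$
Its maximum over $x$ is the *pointwise maximal leakage* (PML) [3], which measures the benefit to adversaries who maximize a gain. Saeidian et al. [1] showed that the maximum of $-i(x;y)$ measures the benefit to adversaries who minimize a cost, and named it *pointwise maximal cost* (PMC). Bounding both gives *local information privacy* (LIP) or its asymmetric version (ALIP) [5].

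These measures depend on a prior, which a statistician does not know. It is therefore natural to require the bounds for a whole class of priors. If the class consists of all product distributions, bounding the PML of every record is exactly DP [4, Thm. 4.2]. This paper studies the class used throughout statistics and learning theory, that of all i.i.d. distributions. Here the adversary may know the population perfectly, but does not know the other sampled records.

### A. Motivations

Our first question is how much can be gained by adopting this adversary. Comparing the parameters of one mechanism under two definitions does not answer it, because another DP mechanism may do the same job. One has to compare the best mechanisms for each task.

Our second question continues the study in [1] of the lower bound on the information density. We ask what this bound costs in data. On its own, it costs very little.

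**Example 1.** Release one uniformly chosen record. Under every i.i.d. prior, $P_{Y\mid X_i=x}\ge(1-1/n)P_Y$, so the PMC tends to zero as $n$ grows. Yet the output always lies in the support of the distribution. A $1$-DP mechanism with $N$ records achieves this with probability at most $e^N/|\mathcal X|$ for some point mass on the alphabet $\mathcal X$. Hence no alphabet-independent number of records allows DP to match a PMC guarantee.

### B. Contributions and Summary of the Main Results

Say that a mechanism satisfies *$(\varepsilon_l,\varepsilon_u)$-i.i.d. information privacy* (IIP) if, under every i.i.d. prior, every record has PMC at most $\varepsilon_l$ and PML at most $\varepsilon_u$. Consider all statistical tasks that such mechanisms solve with probability $0.9$ from $n$ records. Let $\Gamma(n)$ be the least $N$ such that each of these tasks is solved with probability $2/3$ by a $1$-DP mechanism with $N$ records.

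**Theorem 1.** There is a universal constant $c>0$ with the following property. If $0<\varepsilon_u\le1$ and $\varepsilon_u\le\varepsilon_l\le\infty$, then for all sufficiently large $n$,
$$c\,\min\{\varepsilon_l,1\}\,\varepsilon_u\frac{n^2}{\log n}\ \le\ \Gamma(n)\ \le\ 72\,\min\{\varepsilon_l,1\}\,\varepsilon_u\frac{n^2}{\log n}.$$
For all other fixed $0<\varepsilon_l\le\infty$ and $0<\varepsilon_u<\infty$, we have $\Gamma(n)=\Theta(n^2/\log n)$, with constants depending on the parameters.

Section III proves the upper bound in a stronger form: a single pure DP mechanism reproduces the entire output distribution of a given IIP mechanism, for every population (Theorem 2). Section IV constructs a task for which this overhead is necessary, even under approximate DP (Theorem 3). Table I lists the main cases.

**Table I.** Records needed by DP to match $n$ records under each guarantee ($0<\varepsilon\le1$).

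| Guarantee for each record, under all i.i.d. priors | $\Gamma(n)$ |
|---|---|
| $\varepsilon$-PMC | $\infty$ |
| $\varepsilon$-PML | $\Theta(\varepsilon n^2/\log n)$ |
| $(\varepsilon_l,\varepsilon_u)$-ALIP with $\varepsilon_u\le\varepsilon_l\le1$ | $\Theta(\varepsilon_l\varepsilon_u n^2/\log n)$ |
| $\varepsilon$-LIP | $\Theta(\varepsilon^2n^2/\log n)$ |

### C. Other Related Works

Adversarial uncertainty underlies noiseless privacy [8], distributional DP [9], Pufferfish privacy [10], statistical privacy [11], and membership inference privacy [12]. These works exhibit mechanisms that meet the relaxed definitions without being DP. Within the PML framework, gains have been obtained for priors bounded away from zero, both for linear queries [6] and in the local model [7]. We place no restriction on the population. To our knowledge, no polynomial separation in sample complexity between IIP and DP was known.

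The closest general reduction is due to Blanc, Pires, and Pitassi [13]. They show that every privacy measure obeying four axioms, including strong composition, yields approximate DP with polynomial overhead. Our reduction assumes no composition property, yields pure DP, and is tight. Bun et al. [14] give nearly quadratic reductions from DP to the stronger notions of replicability and perfect generalization.

Several of our tools are borrowed. Resampling from about $n^2$ records to imitate $n$ fresh ones is standard; see, e.g., [15]. The envelope in Section III is a Lipschitz extension of the kind used in [16], and our moment calculation was suggested by the planting proof of the spread lemma [17]. Section IV uses the exponential mechanism [18], amplification by subsampling [19], coset coding [20], [21], and a code of the type constructed in [22].

## II. Preliminaries

### A. Notation and Assumptions

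All alphabets are finite, logarithms are natural, and $[n]=\{1,\dots,n\}$. We write $P\psi$ for the mean of $\psi$ under $P$, $\delta_x$ for a point mass, and $\mathrm{TV}$ for total variation distance. A dataset $T$ has empirical distribution $\hat P_T$, and $d(T,T')$ is the Hamming distance.

The privacy parameters are fixed as $n\to\infty$. In the proofs, implied constants and the meaning of "large $n$" depend on these parameters only.

### B. Information Privacy for I.I.D. Records

**Definition 1.** Put $a=1-e^{-\varepsilon_l}$ and $b=e^{\varepsilon_u}-1$. A mechanism $P_{Y\mid X^n}$ satisfies $(\varepsilon_l,\varepsilon_u)$-IIP if, whenever $X^n\sim P^{\otimes n}$ for a full-support distribution $P$ on $\mathcal X$,
$$(1-a)P_Y(y)\le P_{Y\mid X_i=x}(y)\le(1+b)P_Y(y)\quad\text{for all }i,x,y.\tag{1}$$

In the notation of [1], this says $\Lambda(X_i\to y)\le\varepsilon_l$ and $\ell(X_i\to y)\le\varepsilon_u$. All terms in (1) are polynomials in $P$. Thus (1) extends to every $P$, with $P_{Y\mid X_i=x}$ read as the output law when record $i$ is set to $x$.

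**Remark 1.** Noiseless privacy [8] asks that $P_{Y\mid X_i=x}\le e^\varepsilon P_{Y\mid X_i=x'}$. When required for all i.i.d. priors, this lies between $(\varepsilon/2,\varepsilon/2)$-IIP and $(\varepsilon,\varepsilon)$-IIP. The last row of Table I therefore applies to it.

### C. Differential Privacy and Statistical Tasks

**Definition 2.** A mechanism $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\mathbb P[\mathcal A(T)\in E]\le e^\varepsilon\mathbb P[\mathcal A(T')\in E]+\delta$ for every set $E$ whenever $d(T,T')=1$. When $\delta=0$, it is $\varepsilon$-DP.

**Definition 3** (cf. [13], [14]). A *statistical task* consists of a family of distributions on $\mathcal X$ and a set of valid outputs for each. A mechanism *solves* it with probability $s$ if, on i.i.d. records from any member of the family, its output is valid with probability at least $s$.

Under both definitions, privacy must hold outside the task's family as well.

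## III. Simulating Information Privacy with Differential Privacy

**Theorem 2.** Let $0<\varepsilon_l\le\infty$ and $0<\varepsilon_u<\infty$, and let $n$ be large. For every $(\varepsilon_l,\varepsilon_u)$-IIP mechanism with $n$ records and output $Y$, there is an $n^{-1/30}$-DP mechanism with
$$N=\big\lceil 36\,ab\,n^2/\log n\big\rceil$$
records and output $Y'$ such that, on i.i.d. records from any $P$,
$$P_{Y'}(y)\ge(1-3n^{-1/20})\,P_Y(y)\quad\text{for all }y.$$
In particular, $\mathrm{TV}(P_Y,P_{Y'})\le3n^{-1/20}$.

### A. Properties of IIP Mechanisms

Shuffling the input preserves both (1) and $P_Y$. We may therefore assume that $f_y(x^n):=P_{Y\mid X^n=x^n}(y)$ is symmetric. Let $f_y(P)$ be its mean under $P^{\otimes n}$. For $z\in\mathcal X^h$, let $f_y(z;P)$ be its mean when $h$ records are set to $z$ and the others are drawn from $P$. Put $\kappa=a+b$ and $\tau=\min\{a,b\}$.

**Lemma 1.** Fix $y$ and write $f=f_y$. The following hold for all distributions $P,Q$, all $0\le h\le n$, and all $z\in\mathcal X^h$.

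(i) (Continuity). $f(Q)\le e^{\kappa n\mathrm{TV}(P,Q)}f(P)$.

(ii) (Fixing records). $f(z;P)\le e^{(\kappa+2)h}f(P)$.

(iii) (Concentration). Let $S$ consist of $z$ and $n-h$ independent draws from $P$. Let $\bar\psi(S)$ be the average over $S$ of a function $\psi:\mathcal X\to[0,1]$. Then
$$\mathbb E\big[f(S)\,\mathbf 1\{\bar\psi(S)>P\psi+2\tau+h/n\}\big]\le e^{(\kappa+2)h-2\tau^2n}f(P).$$

The proof is in Appendix A. By (i), $f_y(P)$ is either always positive or always zero. We discard outcomes of the second kind. Part (i) also gives a first conversion.

**Corollary 1.** Running an IIP mechanism on $n$ independent draws from $\hat P_T$, where $T$ has $N$ records, is $(\kappa n/N)$-DP.

This does not prove Theorem 2. Unless $N$ is of order $n^2$ or more, the resampled data will contain repeated records, and the mechanism may be useless on such data.

### B. The Simulation

We instead sample without replacement, which gives exactly the right output law but need not be private. For $T\in\mathcal X^N$ and a uniform $n$-subset $I$ of $[N]$, define
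$$u_y(T)=\mathbb E_I[f_y(T_I)],\qquad u_{y,i}(T)=\mathbb E_I[f_y(T_I)\mid i\in I].$$
The next lemma, proved in Appendix B, implies that a single record rarely accounts for much of $u_y(T)$.

**Lemma 2.** For $N$ as in Theorem 2 and $T\sim P^{\otimes N}$, we have $\mathbb E[u_{y,i}(T)^3]=O(\sqrt n)\,f_y(P)^3$.

*Proof of Theorem 2.* Let $\varepsilon=n^{-1/30}$, $\gamma=n^{-1/20}$, and $\Delta=n^2/N=O(\log n)$. Define
$$H_y(T)=\min_{T'\in\mathcal X^N}e^{\varepsilon d(T,T')/2}\Big(u_y(T')+\gamma f_y(\hat P_{T'})\Big),$$
and output $y$ with probability proportional to $H_y(T)$. Replacing one record changes each $H_y$ by a factor of at most $e^{\varepsilon/2}$, so this mechanism is $\varepsilon$-DP. Taking $T'=T$ shows that $\sum_yH_y(T)\le1+\gamma$.

Fix $y$. Call $T$ *balanced* if $\frac nNu_{y,i}(T)\le\gamma u_y(T)$ for all $i$. We claim that $H_y(T)\ge u_y(T)$ for balanced $T$. Let $d=d(T,T')$.

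If $d\le1/(2\gamma)$, we keep only the subsets that avoid the changed records and obtain
$$u_y(T')\ge(1-\gamma d)u_y(T)\ge e^{-2\gamma d}u_y(T)\ge e^{-\varepsilon d/2}u_y(T).$$
Now let $d>1/(2\gamma)$. Since $n$ uniform draws from $[N]$ are distinct with probability at least $e^{-\Delta}$, we have $f_y(\hat P_T)\ge e^{-\Delta}u_y(T)$. Lemma 1(i) then gives
$$\gamma f_y(\hat P_{T'})\ge\gamma e^{-\kappa nd/N-\Delta}u_y(T)\ge e^{-\varepsilon d/2}u_y(T).$$
The last step uses $\kappa n/N\le\varepsilon/4$ and $\varepsilon d/4\ge n^{1/60}/8\ge\Delta+\log(1/\gamma)$. This proves the claim.

If $T$ is unbalanced and $u_y(T)\ge\gamma f_y(P)$, then
$$\sum_i\Big(\frac nNu_{y,i}(T)\Big)^3\ge\gamma^3u_y(T)^3\ge\gamma^5f_y(P)^2u_y(T).$$
By Lemma 2,
$$\mathbb E\big[u_y(T)\mathbf 1\{T\text{ unbalanced}\}\big]\le\Big(\gamma+\gamma^{-5}\frac{n^3}{N^2}\,O(\sqrt n)\Big)f_y(P)\le2\gamma f_y(P).$$
Since $\mathbb E[u_y(T)]=f_y(P)$, we conclude that $P_{Y'}(y)\ge\frac{1-2\gamma}{1+\gamma}f_y(P)\ge(1-3\gamma)f_y(P)$. ∎

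## IV. Separating Information Privacy from Differential Privacy

**Theorem 3.** Let $0<\varepsilon_u\le\bar\varepsilon:=\min\{\varepsilon_l,1\}$. For all large $n$ there is a task with the following properties.

(i) An $(\varepsilon_l,\varepsilon_u)$-IIP mechanism with $n$ records solves it with probability $1-o(1)$.

(ii) No $(1,\frac1{10N})$-DP mechanism with $N\le c\,\bar\varepsilon\varepsilon_un^2/\log n$ records solves it with probability $0.6$. Here $c>0$ is universal.

The task is to output any one of a large number of cells together with its hidden label. Each record carries a key, which encrypts every label under one of many hidden vectors. It also carries weak signals about all these vectors. For a fixed cell the signals are far too weak to decrypt anything. Once a key is chosen, however, one can search for a cell at which the relevant signals happen to be strong. This search depends heavily on a single record's key, which DP forbids. We show that the dependence can be hidden from an adversary who knows only the population.

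### A. The Task

Sign vectors are multiplied coordinatewise. The following standard fact is proved in Appendix C.

**Lemma 3.** For large odd $r$, there are a subgroup $\mathcal C\subseteq\{\pm1\}^r$ and a surjective homomorphism $\chi:\mathcal C\to\{\pm1\}$ such that:

(i) every $x\in\mathcal C$ with $\chi(x)=-1$ has more than $r/10$ negative entries;

(ii) $\sum_{x\in\mathcal C}\chi(x)\prod_{l\in E}x_l=0$ for every $E\subseteq[r]$ with $|E|\le r/10$.

Set $p=\varepsilon_u/(6\bar\varepsilon)\le1/6$ and $m=\lfloor\bar\varepsilon n/3000\rfloor$. Let $r$ be the largest odd integer with $q:=2^r\le m^{1/8}$, and set
$$\eta=\frac{60\sqrt r}{pm},\qquad F=m^2,\qquad K=m^5,\qquad D=2^{12m}.$$

A *cell* is a pair $v=(R,k)$, where $R\subseteq[F]$ is called a *mask* and $k\in[D]$. An *instance* gives each cell a label $G(v)\in\{\pm1\}$. For each cell $v$ and each $j\in[K]$, it also specifies vectors $\phi_{v,j},z_{v,j}\in\{\pm1\}^r$ with
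$$\phi_{v,j}z_{v,j}\in\mathcal C,\qquad\chi(\phi_{v,j}z_{v,j})=G(v).$$
A record drawn from the instance has three parts.

- Its *type* $\alpha$ is uniform on $[F]$.
- It has a *signal* $C_{v,j}\in\{\pm1\}^r$ for every $j$ and every cell $v$ whose mask contains $\alpha$. Given $\alpha$, all signal entries are independent, with $\mathbb E[C_{v,j}]=\eta\phi_{v,j}$.
- Its *key* is $(J,(z_{v,J})_v)$, where $J$ is uniform on $[K]$ and independent of the rest, and $v$ ranges over all cells.

The alphabet $\mathcal X$ consists of all records of this format, with arbitrary signs. The valid outputs are the triples $(R,k,G(R,k))$ with $pF/2\le|R|\le2pF$.

### B. The Mechanism

Let $\mu$ be the law of a mask containing each type independently with probability $p$. Given a mask $R$, a *candidate* is a triple $t=(k,j,s)\in[D]\times[K]\times\{\pm1\}^r$. For a record $x$ with type in $R$, let $h_t(x)\in\{\pm1\}$ be the majority of the entries of $s\,C_{(R,k),j}$. For other records, let $h_t(x)=0$. For a list $S$ of records, define
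$$w_t(S)=\prod_{x\in S}\Big(1+\frac{h_t(x)}2\Big),\qquad W(S)=\sum_tw_t(S).$$
Let $\vartheta_*$ be the mean of the majority of $r$ independent signs of mean $\eta$. Put
$$w_*=\Big(1+\frac{|R|\vartheta_*}{2F}\Big)^m,\qquad B=\frac{Dw_*}q,\qquad B'=DKq^2w_*^{12}.$$

The mechanism assigns distinct records, uniformly at random, to one *key slot*, $M=61m$ *working slots*, and $20M$ *masking slots*. It ignores all other records and proceeds as follows.

1. With probability $1/q$, output $R\sim\mu$ and an independent uniform pair $(k,g)\in[D]\times\{\pm1\}$, and stop.
2. Draw a mask from $\mu$ and delete from it the types of the masking records. Call the result $R$.
3. Output $R$ together with a pair $(k,g)$ produced by one of three branches.
   - *Uniform branch* (probability $1/q$). Choose $(k,g)$ uniformly.
   - *Cover branch* (probability $1/q$). Let $S$ be the first $12m$ working records. Select $t=(k,j,s)$ with probability $w_t(S)/W(S)$, and choose $g$ uniformly.
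   - *Keyed branch* (probability $1-2/q$). Read the key $(J,(z_v)_v)$ in the key slot, and run the two stages below.

*Selection.* Call $t=(k,J,s)$ *admissible* if $sz_{(R,k)}\in\mathcal C$. Let $S$ be the first $m$ working records, and let $Z$ be the sum of $w_t(S)$ over admissible $t$. Select an admissible $t$ with probability $w_t(S)/(Z+B)$, and fail with the remaining probability.

*Check.* Keep each of the other $60m$ working records $x$ independently with probability $\frac12(1+h_t(x)/2)$. Fail if fewer than $12m$ are kept. Otherwise, let $S'$ be the first $12m$ kept records. Pass with probability $B'/(B'+W(S'))$, and fail otherwise.

If both stages succeed, return $(k,\chi(sz_{(R,k)}))$. After a failure, return a uniform pair.

The cover branch ignores the key and searches more aggressively, so it also finds the cells that a key would favor. The check simulates the normalization of the cover branch. It makes this comparison valid for every population, including those with strongly correlated signals.

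### C. Guarantees

The following three statements are proved in Appendices D, E, and F.

**Proposition 1.** For large $n$, the mechanism satisfies $(\varepsilon_l,\varepsilon_u)$-IIP.

**Proposition 2.** Its output is valid with probability $1-o(1)$, uniformly over instances.

**Proposition 3.** There is a universal $\beta>0$ such that, for large $n$, no $(1,\frac1{10N})$-DP mechanism with $N\le\beta^2/(200p\eta^2)$ records solves the task with probability $0.6$.

*Proof of Theorem 3.* Combine the three propositions. Since $r\le\log n$, the quantity $1/(p\eta^2)=pm^2/(3600r)$ is at least a universal constant times $\bar\varepsilon\varepsilon_un^2/\log n$. ∎

*Proof of Theorem 1.* The upper bound follows from Theorem 2, because $a\le\min\{\varepsilon_l,1\}$ and $b\le(e-1)\varepsilon_u$ for $\varepsilon_u\le1$. The lower bound is Theorem 3. For the remaining parameters, apply Theorem 2 as stated, and Theorem 3 with $\varepsilon_u$ reduced to $\min\{\varepsilon_u,\varepsilon_l,1\}$. ∎

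## V. Discussion: The Value of Adversarial Uncertainty

Theorem 1 assigns different roles to the two bounds on the information density. The upper bound decides what is feasible: any finite PML guarantee implies a pure DP simulation whose sample size does not depend on the alphabet, whereas a PMC guarantee does not. The lower bound then affects the rate. Tightening $\varepsilon_l$ from $\infty$ to $1$ changes $\Gamma(n)$ by at most a constant factor. Tightening it further, down to $\varepsilon_u$, reduces $\Gamma(n)$ proportionally.

Theorem 2 also transfers impossibility results. If a task requires $N$ records under $1$-DP at success probability $2/3$, it requires $\Omega(\sqrt{N\log N})$ records under any fixed PML guarantee at success probability $0.9$. Theorem 3 shows that this transfer is optimal.

For many familiar problems the overhead is only linear. Suppose an IIP estimator of $\theta(P)$ has expected error at most $\alpha$, in some metric, for *every* $P$. Then it has this accuracy at $\hat P_T$. By Corollary 1, any $N\ge\kappa n$ gives a $1$-DP estimator whose error is at most $\alpha$ plus that of the plug-in estimator $\theta(\hat P_T)$. A large separation therefore needs a task for which the empirical distribution cannot stand in for the population.

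The results are information-theoretic. Neither mechanism is claimed to be efficient, and the separating task has exponentially long records. We do not know whether the same gap occurs with records of polynomial length. The dependence on the parameters is matched only when $\varepsilon_u\le\min\{\varepsilon_l,1\}$.

## VI. Conclusions

We determined, up to universal constants, the worst-case cost of replacing per-record information density bounds by differential privacy when the population is unknown. Protection against an adversary who knows the other records never requires more than $O(n^2/\log n)$ records, and sometimes requires that many. The PML and PMC levels enter this cost through their product, with the PMC level capped at one.

## Appendix A: Proof of Lemma 1

(i) Let $P_t=(1-t)P+tQ$. By symmetry,
$$\frac d{dt}f(P_t)=n\sum_x\big(Q(x)-P(x)\big)f(x;P_t).$$
By (1), the values $f(x;P_t)$ lie in an interval of length $\kappa f(P_t)$. The derivative is therefore at most $\kappa n\mathrm{TV}(P,Q)f(P_t)$, and Grönwall's inequality applies.

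(ii) Let $P'=(1-h/n)P+\frac1n\sum_{i\le h}\delta_{z_i}$. A sample of size $n$ from this mixture uses each of the $h$ point-mass components exactly once with probability
$$\frac{n(n-1)\cdots(n-h+1)}{n^h}\Big(1-\frac hn\Big)^{n-h}\ge e^{-2h}.\tag{2}$$
Hence $f(z;P)\le e^{2h}f(P')\le e^{(\kappa+2)h}f(P)$.

(iii) We may assume $f(P)>0$. First take $h=0$. Let $Q_t\propto e^{t\psi}P$ and $\rho_t(x)=f(x;Q_t)/f(Q_t)$. Since $Q_t\rho_t=1$, the positive and negative parts of $\rho_t-1$ have the same $Q_t$-mean, which is at most $\tau$ by (1). Thus
$$\frac d{dt}\log\mathbb E\big[f(S)e^{tn\bar\psi(S)}\big]=n\,Q_t(\psi\rho_t)\le n(Q_t\psi+\tau).$$
Integrating and applying Hoeffding's lemma gives
$$\mathbb E\big[f(S)e^{tn\bar\psi(S)}\big]\le f(P)\exp\big(n(tP\psi+t^2/8+\tau t)\big).$$
Markov's inequality with $t=4\tau$ proves the case $h=0$. For general $h$, apply this case to $P'$, and use $P'\psi\le P\psi+h/n$ together with (2) and (i). ∎

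## Appendix B: Proof of Lemma 2

Drop $y$, take $i=1$, and rescale so that $f(P)=1$. We have $\Delta=n^2/N\le\log n/(36ab)$, so $e^{O(\Delta)}=n^{O(1)}$. Set $h_0=\log^2n$ and $L=\lceil\log^5n\rceil$.

Let $I_1,I_2,I_3$ be independent uniform $n$-subsets of $[N]$ containing $1$. The $k$-th moment of $u_{y,1}(T)$ is $\mathcal M_k=\mathbb E\prod_{l\le k}f(T_{I_l})$, and $\mathcal M_1=1$. We show that
$$\mathcal M_{k+1}\le O(e^{6kab\Delta})\,\mathcal M_k+o(1),\qquad k=1,2.\tag{3}$$
This gives $\mathcal M_3=O(e^{18ab\Delta})=O(\sqrt n)$.

Fix $k$. Let $U=(I_1\cup\dots\cup I_k)\setminus\{1\}$ and $\sigma=|U|/(N-1)$, so that $n\sigma\le k\Delta$. Let $\Phi$ be the conditional mean of $f(T_{I_{k+1}})$ given $I_1,\dots,I_k$ and the records they index. Then
$$\mathcal M_{k+1}=\mathbb E\Big[\Phi\prod_{l\le k}f(T_{I_l})\Big].$$
For a sequence $v\in U^j$ with $0\le j\le L$, define
$$P_v=P+\frac\sigma L\sum_{i\le j}(\delta_{T_{v_i}}-P),\qquad\rho_v(x)=\frac{f(x;P_v)}{f(P_v)}\in[1-a,1+b].$$

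*Step 1: Replacing overlaps by a change of prior.* Write $(x)_h$ for the falling factorial and $\mathrm{Bin}(h)$ for the mass function of the binomial law with parameters $(n-1,\sigma)$. The probability that $|I_{k+1}\cap U|=h$ is
$$\binom{n-1}h\frac{(|U|)_h\,(N-1-|U|)_{n-1-h}}{(N-1)_{n-1}}\le\mathrm{Bin}(h)\Big(\frac{N-1}{N-n}\Big)^h.$$
This is at most $(4\Delta)^h/h!$ for all $h$, and at most $2\,\mathrm{Bin}(h)$ for $h\le h_0$. By Lemma 1(ii), overlaps larger than $h_0$ contribute to $\Phi$ at most
$$\sum_{h>h_0}e^{(\kappa+2)(h+1)}\frac{(4\Delta)^h}{h!}=n^{-\omega(1)}.\tag{4}$$

Let $V$ be uniform on $U^L$, and draw $n-1$ records from $P_V$. The number drawn from the point-mass components has law $\mathrm{Bin}$. If this number is $h\le h_0$, the corresponding indices are distinct with probability at least $1-h^2/L-h^2/|U|\ge1/2$. When distinct, they form a uniform $h$-subset of $U$. Therefore,
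$$\Phi\le4\,\mathbb E_Vf(T_1;P_V)+n^{-\omega(1)}\le4(1+b)\,\mathbb E_Vf(P_V)+n^{-\omega(1)}.\tag{5}$$
In particular, Lemma 1(i) shows that $\Phi\le n^{O(1)}$ always.

*Step 2: Regular samples.* Call the conditioned data *regular* if, for every sequence $v$ of length less than $L$,
$$\frac1{|U|}\sum_{u\in U}\rho_v(T_u)\le P\rho_v+6ab.\tag{6}$$
Consider $t\mapsto f(P_v+t(\delta_x-P))$ on $[0,\sigma/L]$. Its derivative at zero is $nf(P_v)(\rho_v(x)-P\rho_v)$. Its second derivative is $O(n^2)f(P_v)$, by Lemma 1(ii) with $h=2$ and Lemma 1(i). So, with $vu$ denoting $v$ followed by $u$, regularity implies
$$\frac1{|U|}\sum_{u\in U}f(P_{vu})\le f(P_v)\Big(1+\frac{6kab\Delta}L+O\Big(\frac{\Delta^2}{L^2}\Big)\Big).$$
Iterating $L$ times and using (5), we get $\Phi=O(e^{6kab\Delta})$ on regular data.

*Step 3: Irregular samples.* Since $\Phi\le n^{O(1)}$, it remains to show that
$$\mathbb E\Big[\mathbf 1\{\text{irregular}\}\prod_{l\le k}f(T_{I_l})\Big]=n^{-\omega(1)}.\tag{7}$$
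For $k=2$, pairs with $|I_1\cap I_2|>L$ contribute $n^{-\omega(1)}$, by (4). Fix the index sets, excluding such pairs.

The left side of (6) is then within $O(L/n)$ of the mean over $l\le k$ of the averages of $\rho_v$ on $T_{I_l}$. If (6) fails, one of these averages exceeds $P\rho_v+5ab$. Put $\psi=(\rho_v-1+a)/\kappa\in[0,1]$. Since $5ab/\kappa\ge5\tau/2$, we obtain
$$\bar\psi(T_{I_l})>P\psi+2\tau+2L/n.\tag{8}$$

Fix $v$ and $l$. Condition on the records indexed by $v$ and, if $k=2$, on those in the other index set. This fixes $\psi$, the other factor of the product, and at most $2L$ entries of $T_{I_l}$. The other factor has mean one. By Lemma 1(iii), the event (8) thus contributes at most $e^{O(L)-2\tau^2n}$ to (7). There are at most $2L(2n)^L$ pairs $(v,l)$. This proves (7), and hence (3). ∎

## Appendix C: Proof of Lemma 3

Let $A$ be a uniform $r\times\frac{r+1}2$ matrix over $\mathbb F_2$. At most $2^{0.47r}$ binary vectors of length $r$ have weight at most $r/10$. By a union bound, with probability $1-o(1)$ both of the following hold:

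- $Ax$ has weight greater than $r/10$ for all $x\ne0$;
- $A^\top w\ne(1,0,\dots,0)^\top$ for all $w$ of weight at most $r/10$.

Take $\mathcal C=\{(-1)^{Ax}\}$ and $\chi((-1)^{Ax})=(-1)^{x_1}$. The first property makes $\chi$ well defined and gives (i). The second gives $\sum_x(-1)^{x_1+w^\top Ax}=0$, which is (ii). ∎

## Appendix D: Proof of Proposition 1

Let $P$ be any distribution on $\mathcal X$. A given record is ignored with probability
$$1-\frac{21M+1}n\ge1-\frac{\bar\varepsilon}2\ge e^{-\varepsilon_l},$$
and the output then has law $P_Y$. This gives the lower bound in (1).

For the upper bound, fix a mask $R$, and let $\pi$ be the $P$-probability of having a type in $R$. Given $R$, let $Q(o)$ be the law of the pair $o=(k,g)$ in Step 3, and let $Q_c(o)$ be its law in the cover branch. Put $U=1/(2D)$. We examine each kind of slot and then combine the bounds.

*Working slots.* Replacing one record changes each $w_t$, and hence $Z$ and $W$, by a factor of at most $3$. The probabilities $w_t/W$, $w_t/(Z+B)$, and $B/(Z+B)$ therefore change by a factor of at most $9$. In the check, the probability of each pattern of kept records changes by a factor of at most $3$. Given the pattern, so do the probabilities of passing and of failing. Thus, whatever the other records are, replacing one working record changes the probability of each $o$ by a factor of at most $9$.

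It follows that setting a working slot to $x$ gives a law at most $9Q$. If the type of $x$ is outside $R$ and $\pi<1$, the law is also at most $Q/(1-\pi)$, because all such records are treated identically.

If every working record has its type outside $R$, then $k$ is uniform. Consequently, even with one slot fixed, each $o$ has probability at most
$$18(1+8\pi)^MU.\tag{9}$$

*Key slot.* For a candidate $t$, let $\bar w_t=(1+Ph_t/2)^m$ and $P_t\propto(1+h_t/2)P$. Define
$$\lambda_t=\mathbb E_{S'\sim P_t^{\otimes12m}}\Big[\frac{B'}{B'+W(S')}\Big].$$
The kept records in the check are i.i.d. from $P_t$, so $t$ passes with probability at most $\lambda_t$. For any key, the keyed branch therefore selects and passes $t$ with probability at most $\bar w_t\lambda_t/B$. By a change of measure, the cover branch selects $t$ with probability
$$\bar w_t^{12}\;\mathbb E_{S'\sim P_t^{\otimes12m}}\Big[\frac1{W(S')}\Big]\ge\frac{\bar w_t^{12}\lambda_t}{B'}.$$

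With $\theta=w_*\sqrt m$, we have $\bar w_t\lambda_t\le\theta+\bar w_t^{12}\lambda_t/\theta^{11}$. At most $q$ admissible candidates share a given $k$. So, for any key, the keyed branch returns $o$ with probability at most
$$U+\frac{q\theta}B+\frac{2B'}{B\theta^{11}}Q_c(o)=(1+2q^2\sqrt m)\,U+\frac{2Kq^3}{m^{11/2}}Q_c(o)\le3m^{3/4}\big(U+Q_c(o)\big).$$
Since $Q\ge(U+Q_c)/q$, fixing the key slot gives a law at most $(1+3m^{7/8})Q$.

*Masking slots.* If $E$ is the set of deleted types, Step 2 returns $R$ with probability
$$\mu(R)(1-p)^{-|E|}\,\mathbf 1\{E\cap R=\emptyset\}.\tag{10}$$
Adding a masking record multiplies this by zero if its type is in $R$, and otherwise by a factor between $1$ and $1/(1-p)$. Hence fixing a masking slot multiplies the probability of $R$ by zero in the first case, and by at most $1/((1-p)(1-\pi))$ in the second.

*Combining the bounds.* Write
$$P_Y(R,o)=\mu(R)U/q+(1-1/q)A,$$
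where $A$ is the probability of $(R,o)$ under Steps 2 and 3. Let $A_x$ be the same probability with $X_i=x$. Record $i$ occupies each slot with probability $1/n$. There are three cases.

If the type of $x$ is in $R$, then
$$A_x\le\Big(1+\frac{8M-20M+3m^{7/8}}n\Big)A\le A.$$

If it is outside $R$ and $\pi\le2p$, then $1/((1-p)(1-\pi))\le1+6p$. Thus
$$A_x\le\Big(1+\frac{126Mp+3m^{7/8}}n\Big)A\le(1+\varepsilon_u)A.$$

Finally, if $\pi>2p$, then $(1-\pi)/(1-p)\le e^{-\pi/2}$. By (9) and (10),
$$A_x\le\frac{18}{1-p}\,e^{-\pi(20M-1)/2+8\pi M}\mu(R)U\le36e^{-4pM}\mu(R)U\le\frac{\varepsilon_u}q\,\mu(R)U.$$

In all cases, $P_{Y\mid X_i=x}(R,o)\le e^{\varepsilon_u}P_Y(R,o)$. ∎

## Appendix E: Proof of Proposition 2

Fix an instance. With probability $1-o(1)$, the keyed branch runs and $\bar p:=|R|/F$ lies in $[p/2,2p]$. Condition on this event, on $R$, and on $J$.

Let $\vartheta(s)$ be the mean of the majority of independent signs with means $\eta s_1,\dots,\eta s_r$. Majority is odd and monotone, so $|\vartheta(s)|\le\vartheta_*$. Its multilinear expansion gives
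$$\Big|\vartheta(s)-\eta\zeta\sum_ls_l\Big|\le(r\eta)^2,\qquad\zeta=\frac{\mathbb E|\Sigma|}r\ge\frac1{\sqrt{3r}}.$$
Here $\Sigma$ is a sum of $r$ independent uniform signs, and the last inequality follows from Hölder's inequality and $\mathbb E\Sigma^4\le3r^2$. In particular, $\vartheta_*=O(r\eta)$ and $m(r\eta)^2=o(1)$.

For $t=(k,j,s)$ we have $Ph_t=\bar p\,\vartheta(s\phi_{(R,k),j})$. Thus $\bar w_t\le w_*$, with equality when $s=\phi_{(R,k),j}$. If $t$ and $t'$ differ in $(k,j)$, then $h_t$ and $h_{t'}$ are independent given the type, so
$$|\mathrm{Cov}_P(h_t,h_{t'})|\le\vartheta_*^2=o(1/m).\tag{11}$$

*Selection.* The $D$ candidates $(k,J,\phi_{(R,k),J})$ are admissible, and their total weight has mean $Dw_*$. By (11), its variance is at most $D(9/4)^m+o(D^2w_*^2)=o(D^2w_*^2)$. Hence $Z\ge Dw_*/2$ with probability $1-o(1)$.

Suppose an admissible $t=(k,J,s)$ gives the wrong label. Then $s\phi_{(R,k),J}$ is an element of $\mathcal C$ on which $\chi=-1$. By Lemma 3(i),
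$$\log\frac{w_*}{\bar w_t}\ge\frac{m\bar p}2\,\eta\zeta\,\frac r5-o(1)\ge\sqrt3\,r-o(1)\ge2\log q.$$
The total weight of these candidates thus has mean at most $Dq\cdot w_*/q^2=B$. So the selection fails or picks a wrong candidate with probability at most $4B/(Dw_*)+o(1)=o(1)$.

*Check.* Each record is kept with probability at least $1/4$, so enough are kept with probability $1-o(1)$. Fix the selected $t$, and let $S'\sim P_t^{\otimes12m}$. If $t'$ differs from $t$ in $(k,j)$, then (11) gives $\mathbb E[w_{t'}(S')]\le(1+o(1))w_*^{12}$. Each of the other $q$ candidates has weight at most $(3/2)^{12m}\le D$. Therefore $\mathbb E[W(S')]\le2DKqw_*^{12}=2B'/q$, and the check fails with probability $o(1)$. ∎

## Appendix F: Proof of Proposition 3

Draw the instance at random. Let all $G(v)$ and $\phi_{v,j}$ be independent and uniform. Given these, let the products $\phi_{v,j}z_{v,j}$ be independent and uniform on $\chi^{-1}(G(v))$. It suffices to bound the average success probability.

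Put $\delta=1/(10N)$ and $N_0=\beta^2/\eta^2$, with $\beta\le0.1$ to be chosen. Note that $N\le N_0/(200p)\le m^2$. Let $\alpha_i$ and $J_i$ be the type and key index of record $i$. Let $\hat v=(\hat R,\hat k)$ be the output cell.

*Step 1: The mask contains few of the sampled types.* Call a mask *light* if at most $N_0$ records have their type in it. If record $i$ is replaced by a fixed record, the output becomes independent of $\alpha_i$. By DP,
$$\mathbb P\big[\alpha_i\in\hat R,\ |\hat R|\le2pF\big]\le2ep+\delta.$$
By Markov's inequality, the probability that the output is valid and $\hat R$ is not light is at most
$$\frac{N(2ep+\delta)}{N_0}\le0.028+o(1).\tag{12}$$

*Step 2: One key says little about a fixed cell.* Condition on all types and signals. The entries of the vectors $\phi_{v,j}$ remain independent. For fixed $(v,j)$, entry $l$ has mean $\tanh\omega_l$, where $\omega_l$ is $\operatorname{artanh}(\eta)$ times the sum of the observed $l$-th entries of $C_{v,j}$. Given the labels, the vectors $z_{v,j}$ are independent. When $G(v)=g$, the law of $z_{v,j}$ is
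$$\nu^g_{v,j}(z)=\frac{2^{1-r}}{|\mathcal C|}\sum_{x\in\chi^{-1}(g)}\ \prod_{l=1}^r(1+z_lx_l\tanh\omega_l).$$
If the mask of $v$ is light, define
$$\xi_{v,j}=\max_z\frac{|\nu^+_{v,j}(z)-\nu^-_{v,j}(z)|}{\nu^+_{v,j}(z)+\nu^-_{v,j}(z)}\in[0,1].$$
Otherwise, put $\xi_{v,j}=0$. Expanding the product and using Lemma 3(ii) and $1-\tanh|\omega|\ge e^{-2|\omega|}$, we obtain
$$\xi_{v,j}\le\prod_{l=1}^re^{2|\omega_l|}\sum_{|E|>r/10}\ \prod_{l\in E}|\omega_l|.$$

Now condition only on the types, and suppose the mask is light. The $\omega_l$ are independent. Given the hidden sign, each is a sum of at most $N_0$ independent terms, bounded by $2\eta$ and with means of absolute value at most $2\eta^2$. Therefore $\mathbb E\omega_l^2\le9\beta^2$, and Hoeffding's lemma gives $\mathbb Ee^{4|\omega_l|}\le2e^{40\beta^2}\le4$. By Cauchy–Schwarz,
$$\mathbb Ee^{2|\omega_l|}\le2,\qquad\mathbb E\big[|\omega_l|e^{2|\omega_l|}\big]\le6\beta.$$
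Since $r\ge\frac18\log_2m-2$, a small universal $\beta$ ensures that, for large $m$,
$$\mathbb E\xi_{v,j}\le4^r(3\beta)^{r/10}\le m^{-5}=1/K.$$

*Step 3: At every cell, most keys say little.* Given the types, the variables $\xi_{v,1},\dots,\xi_{v,K}$ are independent and satisfy $\mathbb Ee^{\xi_{v,j}}\le e^{2/K}$. There are $2^FD\le e^{m^2}$ cells. By Jensen's inequality,
$$\mathbb E\max_v\frac1K\sum_j\xi_{v,j}\le\frac{m^2+2}K\le\frac2{m^3}.\tag{13}$$

*Step 4: DP cannot target the sampled keys.* Replace the key of record $i$ by a fixed key, leaving its type and signals unchanged. Let $\hat v_i$ be the resulting output cell. The index $J_i$ is independent of $\hat v_i$ and the array $(\xi_{v,j})$ jointly. By DP and (13),
$$\mathbb E\,\xi_{\hat v,J_i}\le e\,\mathbb E\,\xi_{\hat v_i,J_i}+\delta\le\frac{2e}{m^3}+\delta.\tag{14}$$

Given the whole dataset, the log-odds of $G(v)$ equal the sum of $\log(\nu^+_{v,j}/\nu^-_{v,j})(z_{v,j})$ over the distinct indices $j$ among $J_1,\dots,J_N$. The function $|\tanh|$ is subadditive. So, for every cell with a light mask,
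$$\big|\mathbb E[G(v)\mid\text{dataset}]\big|\le\sum_{i=1}^N\xi_{v,J_i}.$$
The output is independent of the labels given the dataset. Combining this with (12) and (14), the success probability is at most
$$\frac12+\frac N2\Big(\frac{2e}{m^3}+\delta\Big)+0.028+o(1)\le0.578+o(1)<0.6.\qquad∎$$

## References

[1] S. Saeidian, L. Grosse, P. Sadeghi, M. Skoglund, and T. J. Oechtering, "Information density bounds for privacy," arXiv:2407.01167.

[2] C. Dwork, F. McSherry, K. Nissim, and A. Smith, "Calibrating noise to sensitivity in private data analysis," in *Proc. TCC*, 2006.

[3] S. Saeidian, G. Cervia, T. J. Oechtering, and M. Skoglund, "Pointwise maximal leakage," *IEEE Trans. Inf. Theory*, 2023.

[4] S. Saeidian, G. Cervia, T. J. Oechtering, and M. Skoglund, "Rethinking disclosure prevention with pointwise maximal leakage," arXiv:2303.07782.

[5] M. A. Zarrabian, N. Ding, and P. Sadeghi, "On the lift, related privacy measures, and applications to privacy–utility trade-offs," *Entropy*, 2023.

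[6] H. Zhao, S. Saeidian, and T. J. Oechtering, "Context-aware privacy bounds for linear queries," arXiv:2601.02855.

[7] L. Grosse, S. Saeidian, T. J. Oechtering, and M. Skoglund, "Contraction and statistical inference under privacy for uniformly bounded distributions," arXiv:2609.28297.

[8] R. Bhaskar, A. Bhowmick, V. Goyal, S. Laxman, and A. Thakurta, "Noiseless database privacy," in *Proc. ASIACRYPT*, 2011.

[9] R. Bassily, A. Groce, J. Katz, and A. Smith, "Coupled-worlds privacy: Exploiting adversarial uncertainty in statistical data privacy," in *Proc. FOCS*, 2013.

[10] D. Kifer and A. Machanavajjhala, "Pufferfish: A framework for mathematical privacy definitions," *ACM Trans. Database Syst.*, 2014.

[11] D. Breutigam and R. Reischuk, "Statistical privacy," arXiv:2501.12893.

[12] Z. Izzo, J. Yoon, S. O. Arik, and J. Zou, "Provable membership inference privacy," arXiv:2211.06582.

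[13] G. Blanc, W. Pires, and T. Pitassi, "Differential privacy from axioms," arXiv:2511.21876.

[14] M. Bun et al., "Stability is stable: Connections between replicability, privacy, and adaptive generalization," in *Proc. STOC*, 2023.

[15] G. Blanc, J. Lange, A. Malik, and L.-Y. Tan, "On the power of adaptivity in statistical adversaries," in *Proc. COLT*, 2022.

[16] C. Borgs, J. Chayes, A. Smith, and I. Zadik, "Private algorithms can always be extended," arXiv:1810.12518.

[17] E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, "A second moment proof of the spread lemma," arXiv:2209.11347.

[18] F. McSherry and K. Talwar, "Mechanism design via differential privacy," in *Proc. FOCS*, 2007.

[19] S. P. Kasiviswanathan, H. K. Lee, K. Nissim, S. Raskhodnikova, and A. Smith, "What can we learn privately?" *SIAM J. Comput.*, 2011.

[20] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

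[21] A. Juels and M. Wattenberg, "A fuzzy commitment scheme," in *Proc. ACM CCS*, 1999.

[22] A. R. Calderbank and P. W. Shor, "Good quantum error-correcting codes exist," *Phys. Rev. A*, 1996.
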